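# Mesonic correlation functions in the Nambu–Jona-Lasinio model with a fluctuating Polyakov loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Nambu–Jona-Lasinio model with a Polyakov loop (PNJL model) the σ meson decays into a quark and an antiquark even in the confined phase. We let the temporal gauge field fluctuate around its background with a finite correlation length, and treat the scalar and pseudoscalar correlators analytically in the Hartree–Fock plus random phase approximation, at finite temperature $T$ and chemical potential.

The spectral functions are positive and the pion remains a Goldstone boson. The $q\bar q$ threshold is bounded from both sides by linear functions of $T\ln(\Phi_0/\Phi)$, where $\Phi$ is the Polyakov loop and $\Phi_0$ its background value. The σ mass obeys bounds which stay finite as $\Phi\to0$. Below an explicit value of $\Phi/\Phi_0$ the width for $\sigma\to q\bar q$ is therefore exactly zero. For a homogeneous loop, in contrast, the whole scalar strength lies in the continuum.

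## I. Introduction

Mesonic spectral functions show which degrees of freedom propagate in hot and dense matter. Near the QCD crossover they are often computed in the PNJL model [1], which couples NJL quarks to a constant temporal gauge field.

The scalar and pseudoscalar correlators of this model were obtained by Hansen, Alberico, Beraudo, Molinari, Nardi and Ratti [2]. They asked whether the Polyakov loop can prevent the unphysical decay $\sigma\to q\bar q$. They found numerically that the width is reduced by up to about 40%, but that the channel stays open. The defect persists in later work [3] and is still listed in a 2026 review [4].

Several remedies are known. An infrared cutoff removes or raises the threshold [5,6], and nonlocal interactions can bind the σ [7]. Radzhabov and Shang [8] make the quark propagator an entire function below the transition, which means giving up its spectral representation. In these approaches the channel is closed by the regulator or the form factor, not by the Polyakov loop.

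Potential models are closer to the present work. Li and Shakin [9] added a temperature-dependent confining potential to the NJL bound-state equations, though not to the gap equation, and found numerically mesons below a raised continuum. Coulomb-gauge models [10,11] keep the potential in both equations. Glozman, Nefediev and Wagenbrunn [12] have solved such a model numerically at finite $T$, with a potential that confines at all temperatures. There is no Polyakov loop in Refs. [9,12]. An analytic stability proof is available for the Salpeter equation with free quark propagators and a harmonic kernel [13]. In superfluids, a momentum-dependent interaction is known to detach the amplitude mode from the continuum [14].

Here we return to the question of Ref. [2]. Megías, Ruiz Arriola and Salcedo [15] stressed that the Polyakov loop is a local, fluctuating variable. We model its fluctuations by a Gaussian field, whose covariance fixes both the expectation value of the loop and a saturating $q\bar q$ potential. The resulting equations are of the type studied in Refs. [10–12], and the idea that such a potential raises the threshold is not ours.

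What is new, to our knowledge, is analytic control of the self-consistent problem. We prove that solutions exist and that the correlators have no ghosts or complex poles. We bound the threshold and the π and σ masses from both sides, and obtain a condition on the Polyakov loop under which the σ is a bound state. No expansion in the strength of the fluctuations is made, and no equation is solved numerically.

Section II presents the model and its mean field. Section III derives the correlators and Section IV their spectral properties. Section V compares homogeneous and fluctuating loops and gives explicit examples. Section VI contains our conclusions.

## II. The model

### A. Nambu–Jona-Lasinio model

We take $N_f=2$, $N_c=3$, a current mass $m_0>0$ and

$$H_{\rm NJL}=\int d^3x\,\Big\{q^\dagger(-i\vec\alpha\cdot\vec\nabla+\gamma^0m_0)q-G_1\big[(\bar qq)^2+(\bar q\,i\gamma_5\vec\tau q)^2\big]\Big\}.\tag{1}$$

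Quark momenta are restricted to $p\le\Lambda$ at all temperatures, as in Ref. [2]. We write

$$\int_p=\int_{p\le\Lambda}\frac{d^3p}{(2\pi)^3},\qquad v_\Lambda=\int_p1,\qquad\langle f\rangle_\Lambda=\frac1{v_\Lambda}\int_pf,\qquad(f_1,f_2)=\int_pf_1f_2 .$$

In double integrals a prime denotes evaluation at $\vec p\,'$, while $\vec k=\vec p-\vec p\,'$ and $z=\hat p\cdot\hat p'$.

### B. Pure gauge sector

We set $A_4=\bar A_4+a^bT^b$. Here $\bar A_4$ is the constant diagonal PNJL background, with traced loops $\Phi_0$ and $\bar\Phi_0$. These may come from any effective potential. We assume only that both lie in $[0,1]$.

The field $a$ is Gaussian, with zero mean and

$$\langle a^b(\vec x,\tau)\,a^c(\vec y,\tau')\rangle=\delta^{bc}\,\delta(\tau-\tau')\,U(|\vec x-\vec y|).\tag{2}$$

Let $W(k)$ be the Fourier transform of $C_FU$, where $C_F=T^bT^b$. We assume that $W$ is continuous, integrable, non-negative and non-increasing. The PNJL model is the case $W=0$.

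The averages of the Polyakov line $L={\cal P}\exp(i\int_0^{1/T}A_4\,d\tau)$ in this ensemble follow exactly. Put $w=C_FU(0)$. Each step $d\tau$ multiplies $\langle L\rangle$ by $1+i\bar A_4d\tau-\frac12w\,d\tau$. The matrix $\langle L(\vec x)L^\dagger(\vec y)\rangle$ stays proportional to the identity and is multiplied by $1-[w-C_FU(r)]d\tau$. Hence

$$\Phi\equiv\frac{\langle{\rm Tr}\,L\rangle}{N_c}=\Phi_0\,e^{-w/2T},\qquad\frac{\langle{\rm Tr}\,L(\vec x)L^\dagger(\vec y)\rangle}{N_c}=e^{-V(r)/T},\qquad V=w-C_FU .\tag{3}$$

The potential $V$ vanishes at the origin and saturates at $w=2T\ln(\Phi_0/\Phi)$. We shall need two of its moments,

$$b=\int\frac{d^3k}{(2\pi)^3}\,W\min(k,2\Lambda),\qquad\kappa=\int\frac{d^3k}{(2\pi)^3}\,W\min(k,2\Lambda)^2 .\tag{4}$$

An example is the screened linear potential $V=\sigma_s\xi(1-e^{-r/\xi})$, for which $W=8\pi\sigma_s/(k^2+\xi^{-2})^2$. Here $w=\sigma_s\xi$ can be arbitrarily large, while $\kappa\le16\sigma_s\Lambda/\pi$.

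### C. Coupling between quarks and the gauge sector

Quarks couple minimally to $A_4$. The average over $a$ adds to Eq. (1) the chirally invariant term

$$H_U=\frac12\int d^3x\,d^3y\;(q^\dagger T^bq)(\vec x)\,U(|\vec x-\vec y|)\,(q^\dagger T^bq)(\vec y).\tag{5}$$

We keep the leading order in $1/N_c$, namely the direct term of the NJL vertex and the exchange term of $H_U$. The direct term of $H_U$ is a constant colour matrix, which is absorbed in $\bar A_4$.

For a colour matrix $X$ with colour average $\bar X$ one has $T^bXT^b=C_F\bar X-(X-\bar X)/2N_c$. The last piece is of relative order $1/N_c^2$ and is dropped. Only the colour-averaged density matrix $\varrho(\vec p)$ then enters.

### D. Field equations

Let $(Wf)(\vec p)=\int_{p'}W(k)f'$. The Hartree–Fock Hamiltonian is

$${\cal H}=\vec\alpha\cdot\vec p+\gamma^0M+W\big(\tfrac12-\varrho\big),\qquad M=m_0-2G_1\langle\bar qq\rangle .\tag{6}$$

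The term $\frac12$ comes from normal ordering Eq. (5). The parameter $M$ is the part of the quark mass due to $m_0$ and the contact interaction.

We collect the anticommuting matrices $\boldsymbol\Gamma=(\gamma^0,\vec\alpha)$ and write

$$\varrho=\tfrac12(1+d-\mathbf n\cdot\boldsymbol\Gamma),\qquad\mathbf n=(n_0,\,n_1\hat p),\qquad\mathbf h=(M,\vec p),$$

with $d$, $n_0$, $n_1$ functions of $p$. Then ${\cal H}=\mathbf E\cdot\boldsymbol\Gamma-\frac12Wd$, where $\mathbf E=(E_0,E_1\hat p)$. With $E=|\mathbf E|$ and $g=4G_1N_cN_f$, the field equations read

$$\mathbf E=\mathbf h+\tfrac12W\mathbf n,\qquad\mathbf n=\nu\,\mathbf E/E,\qquad M=m_0+g\int_pn_0,\tag{7}$$

$$\nu=1-f^+-f^-,\qquad d=f^+-f^- .\tag{8}$$

Here $f^\pm$ are the modified distributions of Ref. [2], taken at the chemical potential $\mu_p=\mu+\frac12Wd$. They can be written as

$$f^+=F\big(e^{(\mu_p-E)/T}\big),\quad1-f^-=F\big(e^{(\mu_p+E)/T}\big),\quad F(y)=\frac{\bar\Phi_0y+2\Phi_0y^2+y^3}{1+3\bar\Phi_0y+3\Phi_0y^2+y^3}.\tag{9}$$

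By a *solution* we mean a continuous one with $n_0>0$, that is, with the sign of the condensate favoured by $m_0$. The first two equations in (7) combine into

$$D\,\mathbf n=\mathbf h,\qquad D\equiv\frac E\nu-\frac12W .\tag{10}$$

### E. Mean field results

#### 1. Occupation numbers

The quantity $3y\,dF/dy$ is the variance of an integer taking the values $0,1,2,3$ with weights $1,\,3\bar\Phi_0y,\,3\Phi_0y^2,\,y^3$. So $F$ increases strictly from 0 to 1, and $0<\nu<1$ whenever $E>0$ and $T>0$. The vacuum corresponds to $\nu=1$.

The inequality $F(y)\le y$ is equivalent to

$$1-\bar\Phi_0+(3\bar\Phi_0-2\Phi_0)y+(3\Phi_0-1)y^2+y^3\ge0 .$$

This is affine in $(\Phi_0,\bar\Phi_0)$ and holds at the four corners of the unit square, hence everywhere in it. The same argument applies to $f^-$, and therefore

$$|d|\le1-\nu\le2e^{-(E-|\mu_p|)/T}.\tag{11}$$

#### 2. Chiral angle

Define $P=Mn_1/n_0$ and $\vec P=P\hat p$, so that

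$$\mathbf n=\nu\hat{\mathbf n},\qquad\hat{\mathbf n}=(s,\,c\,\hat p),\qquad s=\frac M{\sqrt{M^2+P^2}},\qquad c=\frac P{\sqrt{M^2+P^2}} .$$

Eliminating $E/\nu$ between the components of Eq. (10) gives

$$\vec P+\frac1{2M}\int_{p'}W\,n_0'\,(\vec P-\vec P')=\vec p .\tag{12}$$

Let $W_0$ and $W_1$ be the angular averages of $W$ and $zW$. Since $W$ is non-decreasing in $z$, we have $0\le W_1\le W_0$. The radial component of the integrand in Eq. (12) is $n_0'(W_0P-W_1P')$.

At a negative minimum of $P$ this expression is non-positive, which would give $p<0$. At a positive maximum it is non-negative, which gives $P\le p\le\Lambda$.

Next set $\vec u=\vec P-\vec p$. It obeys Eq. (12) with right-hand side $-\frac1{2M}\int_{p'}Wn_0'\vec k$. Take a unit vector $\hat e$ and evaluate at the maximum of $\hat e\cdot\vec u$. Since $0<n_0'\le1$, and the positive part of a cosine has angular average $1/4$, we get $\hat e\cdot\vec u\le b/8M$.

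Every solution thus satisfies

$$P_-\le P\le\Lambda,\qquad P_-\equiv\max(p-\delta,0),\qquad\delta\equiv\frac b{8M},\qquad s\ge s_M\equiv\frac M{\sqrt{M^2+\Lambda^2}} .\tag{13}$$

#### 3. Quark energy

Suppose $\nu\ge\nu_*$, and let $w_\Lambda(p)=\int_{p'}W$. Equations (7) and (13) give $E_0\ge M+\frac12\nu_*s_Mw_\Lambda$ and $E_1\ge p$. Hence

$$E\ge E_*\equiv\min_{p\le\Lambda}\sqrt{p^2+\big[M+\tfrac12\nu_*s_Mw_\Lambda(p)\big]^2}.\tag{14}$$

If $k\le\Lambda$ and $\vec k$ lies within $60^\circ$ of $\vec p$, then $|\vec p-\vec k|\le\Lambda$. This cone is a quarter of the solid angle. The region $k>\Lambda$ contributes at most $\kappa/\Lambda^2$ to $w$. It follows that

$$w_\Lambda\ge\tfrac14\,(w-\kappa/\Lambda^2).\tag{15}$$

#### 4. Existence

Choose $0<\eta<1$, put $\nu_*=1-\eta$, and assume

$$|\mu|+\tfrac12\eta w+T\ln(2/\eta)\le E_* .\tag{16}$$

First take $M>m_0$ as the input, so that the last equation in (7) defines $G_1$. Consider the closed convex set of continuous $(\mathbf n,d)$ with

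$$|\mathbf n|\le1,\qquad n_0\ge\nu_*s_M,\qquad0\le n_1\le\Lambda n_0/M,\qquad|d|\le\eta .\tag{17}$$

From an element of this set compute $\mathbf E$ and $\mu_p$, and from them a new $(\mathbf n,d)$ by Eqs. (7) and (8). One has

$$0\le E_1\le\Lambda E_0/M,\qquad E\ge E_*,\qquad|\mu_p|\le|\mu|+\tfrac12\eta w .$$

By Eqs. (11) and (16), the image has $\nu\ge\nu_*$ and lies again in the set. The map is continuous. Its image is equicontinuous, because $W$ is uniformly continuous and $E\ge M$. Schauder's fixed point theorem then yields *a solution with $\nu\ge\nu_*$*.

If $G_1$ is the input, $M$ varies within $[m_0,\,m_0+gv_\Lambda]$. The same proof applies with $M$ replaced by $m_0$ in Eqs. (14), (16) and (17), including in $s_M$. For $\eta=1$ condition (16) is not needed, so a solution exists for all $T>0$ and all $\mu$.

## III. Mesonic correlators

### A. Schwinger–Dyson equations

We study the retarded correlators $C^{SS}$ and $C^{PP}$ of $\bar qq$ and $\bar q\,i\gamma_5\tau^aq$ at zero three-momentum. A source $-J(t)$ is coupled to the current.

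At non-zero frequency, the sum of rings and ladders (the random phase approximation, RPA) is equivalent to the linearized equation

$$i\,\partial_t\delta\varrho=[{\cal H},\delta\varrho]+[\delta{\cal H},\varrho].\tag{18}$$

Indeed, the Matsubara sum gives this equation for each colour, since $\mu$ and $\bar A_4$ cancel in the energy denominators. As $\delta{\cal H}$ is colourless, it can be averaged over colour.

We solve Eq. (18) with Anderson's pseudospins [16]. Let $\mathbf t=(c,-s\hat p)$ and $\Sigma_3=\hat{\mathbf n}\cdot\boldsymbol\Gamma$. Take $\Sigma_1=\mathbf t\cdot\boldsymbol\Gamma$ in the scalar channel and $\Sigma_1=i\gamma^0\gamma_5\tau^a$ in the pseudoscalar one. With $\Sigma_2=i\Sigma_1\Sigma_3$, these matrices obey the Pauli algebra. In the scalar channel $\Sigma_2=i\gamma^0\vec\alpha\cdot\hat p$.

Write $\delta\varrho=-\frac12(x\Sigma_1+y\Sigma_2)$, with $x$ and $y$ functions of $p$. Up to terms commuting with $\varrho$, one finds $\delta{\cal H}=b_1\Sigma_1+b_2\Sigma_2$, where

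$$\begin{aligned}S:&\quad b_1=\tfrac12\mathbf t\cdot W(x\mathbf t)+c\,[g(c,x)-J],&b_2&=\tfrac12\hat p\cdot W(y\hat p),\\P:&\quad b_1=\tfrac12Wx+g(1,x)-J,&b_2&=\tfrac12\hat{\mathbf n}\cdot W(y\hat{\mathbf n}).\end{aligned}$$

Equation (18) becomes $\dot x=2(\nu b_2-Ey)$ and $\dot y=2(Ex-\nu b_1)$. Equivalently,

$$\dot x=-2\nu By,\qquad\dot y=2\nu(Ax+jJ),\tag{19}$$

with the bounded symmetric operators

$$\begin{aligned}A_Sx&=\mathbf t\cdot D(x\mathbf t)-g\,c\,(c,x),&B_Sy&=\hat p\cdot D(y\hat p),&j_S&=c,\\A_Px&=Dx-g\,(1,x),&B_Py&=\hat{\mathbf n}\cdot D(y\hat{\mathbf n}),&j_P&=1.\end{aligned}\tag{20}$$

The induced current is $-2N_cN_f(j,x)$. With ${\cal B}=4\nu B\nu$ we obtain

$$C(\omega)=2N_cN_f\,\big(j,\,({\cal B}A-\omega^2)^{-1}{\cal B}j\big).\tag{21}$$

For $W=0$ this equals $\Pi/(1-2G_1\Pi)$ with $\Pi=8N_cN_f\int_p\nu Ej^2/(4E^2-\omega^2)$, which is the result of Ref. [2].

### B. Positivity

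The gap equation $Dn_0=M$ provides a positive function on which $D$ is known. Expanding the square verifies, for any real $v$, the ground-state representation

$$(v,Dv)=\int_p\frac M{n_0}v^2+\frac14\int_p\int_{p'}W\,n_0n_0'\Big(\frac v{n_0}-\frac{v'}{n_0'}\Big)^2 .\tag{22}$$

Hence $D\ge M/n_0$. The Cauchy–Schwarz inequality and Eq. (7) give

$$g(1,v)^2\le(M-m_0)\int_p\frac{v^2}{n_0}.$$

Moreover,

$$(x,A_Sx)=(cx,A_P\,cx)+\sum_i(sx\hat p_i,\,D\,sx\hat p_i).$$

Combining these relations,

$$A_P\ge\frac{m_0}{n_0},\qquad A_S\ge\frac{Ms^2+m_0c^2}{n_0},\qquad B_{S,P}\ge\frac M{n_0}.\tag{23}$$

Since $n_0=\nu s$, the last inequality implies ${\cal B}^{-1}\le s^2/(4Mn_0)$. The self-adjoint operator $K={\cal B}^{1/2}A{\cal B}^{1/2}$ therefore satisfies

$$K_P\ge4m_0M,\qquad K_S\ge4M^2 .\tag{24}$$

The NJL relation $m_\sigma\simeq2M$ thus survives as a lower bound, for every $W$, $T$ and $\mu$. Because of the term $m_0c^2$, the value $4M^2$ itself is not an eigenvalue.

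The same inequalities identify the vacuum. For $d=0$ the energy density, divided by $2N_cN_f$, is

$$-\int_p(m_0n_0+pn_1)-\frac g2\Big(\int_pn_0\Big)^2-\frac14\int_p\mathbf n\cdot W\mathbf n .$$

If a solution with $\nu=1$ is changed by $\mathbf v=(v_0,\vec v)$, with $|\mathbf n+\mathbf v|\le1$, this quantity increases by

$$\tfrac12(v_0,A_Pv_0)+\tfrac12\sum_i(v_i,Dv_i)+\tfrac12\int_pE\,(1-|\mathbf n+\mathbf v|^2).$$

At given $G_1$ the vacuum solution is therefore unique, and it is the absolute minimum among states of this form.

## IV. Meson spectral functions

### A. The $q\bar q$ continuum

Equation (21) can be written as

$$C(\omega)=2N_cN_f\big({\cal B}^{1/2}j,\,(K-\omega^2)^{-1}{\cal B}^{1/2}j\big)=\int\frac{d\rho(\lambda)}{\lambda-\omega^2}.\tag{25}$$

By the spectral theorem and Eq. (24), $\rho$ is a positive measure on $\lambda>0$. There are no tachyons, complex poles or negative residues.

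The integral kernels in Eq. (20) are bounded on a bounded domain, so they define compact operators. Hence ${\cal B}A$, which is similar to $K$, equals $4E^2$ plus a compact operator. A compact perturbation leaves the essential spectrum unchanged (Weyl's theorem [17]). The continuum therefore starts at $\omega_{\rm th}=2\min E$. Below $\omega_{\rm th}$ the spectral function consists of isolated delta peaks only.

We have $\omega_{\rm th}\ge2E_*$, and Eq. (7) gives $E(0)\le M+w/2$. Using Eqs. (3) and (15),

$$2M+\frac{\nu_*s_M}4\Big(2T\ln\frac{\Phi_0}\Phi-\frac\kappa{\Lambda^2}\Big)\le\omega_{\rm th}\le2M+2T\ln\frac{\Phi_0}\Phi .\tag{26}$$

A rising threshold is not yet sufficient, because the mesons could rise with it. We exclude this by the sum-rule method of nuclear RPA theory [18]. In each channel we define the squared meson mass as the lowest point of the support of $\rho$.

### B. The pion

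Equations (7) and (10) give $A_Pn_0=m_0$ and $B_P\nu=\hat{\mathbf n}\cdot\mathbf h$. Consequently

$$\int\frac{d\rho_P}\lambda=\frac{2N_cN_f}{m_0}\int_pn_0=-\frac{\langle\bar qq\rangle}{m_0},\qquad\int d\rho_P=8N_cN_f\int_p\mathbf n\cdot\mathbf h .\tag{27}$$

The first relation is the chiral Ward identity. The ratio of the second to the first bounds $m_\pi^2$ from above. With Eqs. (13) and (24),

$$4m_0M\le m_\pi^2\le4m_0\,\frac{M^2+\Lambda^2}M .\tag{28}$$

Both bounds are linear in $m_0$ and contain $W$ only through $M$. The pion is thus a pseudo-Goldstone boson.

For $m_0=0$ and a chirally symmetric mean field ($s=0$, $c=1$), the two lines of Eq. (20) coincide. The π and σ correlators are then degenerate, as they should be.

### C. The σ meson

The spatial part of Eq. (10) gives $B_S(\nu c)=p$, that is, ${\cal B}_Sc=4\nu p$. The first two moments of $\rho_S$ are therefore

$$\int d\rho_S=8N_cN_f\,v_\Lambda Q,\qquad\int\lambda\,d\rho_S=32N_cN_f\,(\nu p,A_S\,\nu p),\qquad Q\equiv\langle\nu cp\rangle_\Lambda .\tag{29}$$

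In the second moment we insert $E\nu=\mathbf n\cdot\mathbf h+\frac12\mathbf n\cdot W\mathbf n$ and symmetrize:

$$(\nu p,A_S\,\nu p)=\int_pp^2\,\mathbf n\cdot\mathbf h-gv_\Lambda^2Q^2+\frac12\int_p\int_{p'}W\nu\nu'\Big[\frac{p^2+p'^2}2\,\hat{\mathbf n}\cdot\hat{\mathbf n}'-pp'\,\mathbf t\cdot\mathbf t'\Big].\tag{30}$$

Now $\hat{\mathbf n}\cdot\hat{\mathbf n}'=ss'+zcc'$, $\mathbf t\cdot\mathbf t'=cc'+zss'$ and $p^2+p'^2=k^2+2zpp'$. Since $c\ge0$, the square bracket is

$$\tfrac12k^2\,\hat{\mathbf n}\cdot\hat{\mathbf n}'-(1-z^2)\,pp'cc'\le\tfrac12k^2 .\tag{31}$$

This is the central step. The depth $w$ cancels between self-energy and ladder, and only $\kappa$ remains.

Let $R=\langle n_0\rangle_\Lambda$, so that $gv_\Lambda=(M-m_0)/R$. Equation (13) gives

$$Q\ge Q_1\equiv\nu_*\Big\langle\frac{pP_-}{\sqrt{M^2+P_-^2}}\Big\rangle_\Lambda,\qquad R\le R_+\equiv\Big\langle\frac M{\sqrt{M^2+P_-^2}}\Big\rangle_\Lambda\le1 .\tag{32}$$

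There is also a bound on $Q$ that does not involve $b$. By Eq. (10), $v_\Lambda Q=\sum_i(p_i,D^{-1}p_i)$. The Cauchy–Schwarz inequality gives

$$v_\Lambda Q\ge\frac{\big(\int_pn_0p^2\big)^2}{\sum_i(n_0p_i,D\,n_0p_i)} .$$

By Eq. (22) the denominator is at most $M\int_pn_0p^2+\kappa v_\Lambda/4$. Hence

$$Q\ge Q_2\equiv\frac{X^2}{MX+\kappa/4},\qquad X=\tfrac35\nu_*s_M\Lambda^2 .\tag{33}$$

With $Q_-=\max(Q_1,Q_2)$, Eqs. (29)–(33) yield

$$\frac{\int\lambda\,d\rho_S}{\int d\rho_S}\le\omega_+^2\equiv4\left[\frac{\big\langle p^2\sqrt{M^2+p^2}\big\rangle_\Lambda+\kappa/4}{Q_-}-(M-m_0)\frac{Q_-}{R_+}\right].\tag{34}$$

### D. Condition for a vanishing width

A positive measure has weight at or below its mean. Together with Eq. (24) and Section IV A, this gives our main result.

*For any solution with $\nu\ge\nu_*>0$, at any $T$ and $\mu$,*

$$2M\le m_\sigma\le\omega_+ .\tag{35}$$

*If moreover*

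$$\omega_+<2E_* ,\tag{36}$$

*then the σ is an isolated pole of $C^{SS}$ with positive residue, and $\Gamma_{\sigma\to q\bar q}=0$.*

Both sides of Eq. (36) are explicit, and Eq. (16) guarantees that such a solution exists. By Eq. (15), a simpler sufficient condition is

$$\frac\Phi{\Phi_0}<\exp\left\{-\frac1T\left[\frac\kappa{2\Lambda^2}+\frac{2(\omega_+-2M)}{\nu_*s_M}\right]\right\}.\tag{37}$$

Markov's inequality, applied to $\lambda-4M^2\ge0$, also limits the share of the sum rule $\int d\rho_S$ that remains in the continuum:

$$\frac{\int_{\lambda\ge\omega_{\rm th}^2}d\rho_S}{\int d\rho_S}\le\frac{\omega_+^2-4M^2}{4E_*^2-4M^2}.\tag{38}$$

Under condition (36) the pole is the scalar ground state. The lowest eigenvalue of $K_S$ is the minimum of $(x,A_Sx)/(x,{\cal B}_S^{-1}x)$. The integral kernel of $A_S$ is $-\frac12(W_0cc'+W_1ss')-gcc'$, which is negative. The Neumann series of $B_S^{-1}$ in powers of $W_1$ has non-negative terms, and it converges because $B_S>0$. Replacing $x$ by $|x|$ thus lowers the quotient unless $x$ has one sign. The lowest state is therefore nodeless and unique, and its residue, proportional to $(c,x)^2$, is non-zero.

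## V. Explicit results

### A. Homogeneous vs. fluctuating loop: the PNJL case

For $W=0$ one has $E^2=M^2+p^2$ and

$$K_S=4E^2-g\,\phi\,(\phi,\cdot),\qquad\phi=2c\sqrt{\nu E}.$$

By Eq. (24) and $K_S\le4E^2$, the spectrum lies in $[4M^2,\,4M^2+4\Lambda^2]$. An eigenfunction would be proportional to $\phi/(4E^2-\lambda)$. This is not square integrable for any $\lambda>4M^2$ in the interval, and $\lambda=4M^2$ was excluded in Section III B.

The scalar spectral function hence has no delta peak, and the left-hand side of Eq. (38) equals one. This holds for all $T>0$, all $\mu$ and all $\Phi_0,\bar\Phi_0\in[0,1]$. No choice of Polyakov-loop potential within this range can change the negative finding of Ref. [2].

Spatially constant fluctuations do not help either. For $W=w(2\pi)^3\delta^3(\vec k)$ one finds $D=\sqrt{M^2+p^2}/\nu$, and the same argument applies. The effect requires a finite correlation length.

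### B. Homogeneous vs. fluctuating loop: the limit $\Phi\to0$

Fix $G_1$, $m_0$, $\Lambda$, $T$ and $\mu$, and let $w\to\infty$ with $\kappa$ bounded. This includes the screened linear potential at any fixed string tension.

Take $\eta=s_{m_0}/8$. In the fixed-$G_1$ form of Eq. (16), the right-hand side grows at least like $7s_{m_0}w/64$, by Eq. (15). The left-hand side grows like $4s_{m_0}w/64$. A solution with $\nu\ge1-\eta$ therefore exists for all large $w$.

Since $M$ stays in $[m_0,\,m_0+gv_\Lambda]$, Eq. (33) keeps $\omega_+$ bounded, while $E_*$ grows linearly in $w$. *For all sufficiently small $\Phi/\Phi_0$ the σ is stable on this solution, and the continuum share of the scalar sum rule is $O(1/\ln^2(\Phi_0/\Phi))$.*

### C. Two parameter sets

Condition (36) is also met at hadronic scales. We take $M=325$ MeV and $m_0=5.5$ MeV as in Ref. [2], and $\Lambda=2M=650$ MeV in place of their 651 MeV. We choose $\eta=0.05$ and

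$$V(r)=w\,(1-e^{-r^2/2\xi^2}).$$

Then $\kappa\le3w/\xi^2$ and $b\le\sqrt{8/\pi}\,w/\xi$. All bounds remain valid if $\kappa$ and $\delta$ are replaced by larger values.

In units of $M$ the averages are elementary. With $I_n=\int_0^{2-\delta}y^n(1+y^2)^{-1/2}dy$,

$$Q_1=\tfrac38\nu_*\big(I_4+3\delta I_3+3\delta^2I_2+\delta^3I_1\big),\qquad R_+=\tfrac38\big(\tfrac13\delta^3+I_2+2\delta I_1+\delta^2I_0\big),$$

and $\langle p^2\sqrt{1+p^2}\rangle_\Lambda<4.681$.

The function $w_\Lambda/w$ is the weight of a displaced Gaussian inside a ball. It decreases with $p$, and radial integration gives

$$\frac{w_\Lambda(p)}w\ge\frac{1+{\rm erf}(u/\sqrt2)}2-\frac{e^{-u^2/2}}{\sqrt{2\pi}\,\xi p},\qquad u=\xi(\Lambda-p).\tag{39}$$

To bound $E_*$ we split $[0,2]$ at $p=1,\ 1.5,\ 1.75$. On each interval we take $p^2$ at the left end and $w_\Lambda$ at the right end. The results are listed in Table I.

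**Table I.** Evaluation of the closed-form bounds. Dimensionful entries without units are in powers of $M$.

| | Set A | Set B |
|---|---|---|
| $w$ | 4 (1.30 GeV) | 6 (1.95 GeV) |
| $\xi$ | 2.5 (1.5 fm) | 2 (1.2 fm) |
| largest slope of $V$ | 0.10 GeV² | 0.19 GeV² |
| values used for $\delta$, $\kappa/4$ | 0.32, 0.48 | 0.60, 1.125 |
| $Q_1\ge$ | 1.090 | 0.963 |
| $R_+\le$ | 0.657 | 0.744 |
| $w_\Lambda/w\ge$, at $p=1,\,1.5,\,1.75,\,2$ | 0.986, 0.845, 0.658, 0.420 | 0.950, 0.760, 0.590, 0.400 |
| $\omega_+\le$ | 3.53 (1.15 GeV) | 4.37 (1.42 GeV) |
| $2E_*\ge$ | 3.67 (1.19 GeV) | 4.41 (1.43 GeV) |
| Eq. (16) holds if $\lvert\mu\rvert+3.7\,T\le$ | 560 MeV | 665 MeV |

In both cases $\omega_+<2E_*$. Throughout the stated region of the $(T,\mu)$ plane, and for any background, there is a solution on which the σ has zero $q\bar q$ width. The region includes the vacuum, where a homogeneous loop has no effect at all. The slope in set B is close to the physical string tension. Equation (28) places the pion between 84 and 190 MeV.

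In these examples $M$ is the input, and $G_1$ follows from Eq. (7) at each $T$ and $\mu$. Since $\nu_*s_M\le R\le R_+$, it lies between 3.8 and 6.8 GeV⁻², to be compared with 5.04 GeV⁻² in Ref. [2]. At fixed $G_1$, the value $M(T,\mu)$ must be inserted in Eq. (36).

## VI. Conclusions

The Polyakov loop can prevent the decay $\sigma\to q\bar q$, provided it fluctuates with a finite correlation length. A homogeneous loop changes only the occupation numbers, and leaves all the scalar strength in the continuum. Fluctuations raise the threshold linearly in $T\ln(\Phi_0/\Phi)$, while this quantity cancels from the sum rule that bounds the σ mass. Under condition (36), the partial reduction of the width found in Ref. [2] becomes its complete removal. The spectral representation, the Ward identity and the Goldstone nature of the pion are all preserved.

These statements hold at leading order in $1/N_c$ and zero three-momentum. The physical decay $\sigma\to\pi\pi$ is of higher order and is not included. The continuum is raised but not removed at finite $w$, and the strength below it may be shared among several discrete levels.

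Condition (36) is sufficient but not necessary, so it does not locate the Mott temperature. The covariance $U$ is an input, as the effective potential is in the PNJL model. Away from the vacuum we have not determined which solution is thermodynamically favoured when several exist. That question, and a refit of $f_\pi$ and $m_\pi$, call for a numerical solution of Eqs. (7) and (21).

## References

[1] K. Fukushima, Phys. Lett. B **591**, 277 (2004); C. Ratti, M. A. Thaler and W. Weise, Phys. Rev. D **73**, 014019 (2006).

[2] H. Hansen, W. M. Alberico, A. Beraudo, A. Molinari, M. Nardi and C. Ratti, Phys. Rev. D **75**, 065004 (2007), hep-ph/0609116.

[3] H. Hansen, R. Stiele and P. Costa, arXiv:1904.08965.

[4] J. M. Torres-Rincon and G. Montaña, arXiv:2604.27993.

[5] D. Ebert, T. Feldmann and H. Reinhardt, Phys. Lett. B **388**, 154 (1996).

[6] A. Dubinin, D. Blaschke and Yu. L. Kalinovsky, arXiv:1312.0559.

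[7] S. M. Schmidt, D. Blaschke and Yu. L. Kalinovsky, Phys. Rev. C **50**, 435 (1994); G. A. Contrera, D. Gómez Dumm and N. N. Scoccola, Phys. Rev. D **81**, 054005 (2010).

[8] A. E. Radzhabov and X. L. Shang, arXiv:2604.06275.

[9] H. Li and C. M. Shakin, hep-ph/0209136.

[10] A. Le Yaouanc, L. Oliver, O. Pène and J.-C. Raynal, Phys. Rev. D **29**, 1233 (1984); S. L. Adler and A. C. Davis, Nucl. Phys. B **244**, 469 (1984).

[11] A. Kocić, Phys. Rev. D **33**, 1785 (1986); P. M. Lo and E. S. Swanson, Phys. Rev. D **81**, 034030 (2010).

[12] L. Ya. Glozman, A. V. Nefediev and R. F. Wagenbrunn, arXiv:2404.02606 and arXiv:2410.13297.

[13] W. Lucha and F. F. Schöberl, arXiv:0810.5500.

[14] R. A. Barankov and L. S. Levitov, arXiv:0704.1292; R. Barankov, arXiv:0812.4575.

[15] E. Megías, E. Ruiz Arriola and L. L. Salcedo, hep-ph/0412308; for a Gaussian average of the loop, JHEP **01**, 073 (2006).

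[16] P. W. Anderson, Phys. Rev. **112**, 1900 (1958).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.4.

[18] D. J. Thouless, Nucl. Phys. **22**, 78 (1961); O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. **51**, 267 (1979).
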